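# The First Homology of Abelian Covers of the Braid Arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the complement of the braid arrangement, or of any of its subarrangements. The level 4 braid group is the fundamental group of a finite abelian cover of such a space. Kordek and Margalit computed its first Betti number, and left open whether its abelianization has torsion. We determine the first integral homology of every finite abelian cover of $X$. There is no torsion for congruence covers, which answers their question, or for cyclic covers, which include those defining Milnor fibers. For general abelian covers the torsion can contain any finite abelian group. We also find the degree one characteristic varieties of $X$ over every field, and show that they have no translated components.

**AMS Subject Classification.** Primary: 20F36. Secondary: 32S22, 32S55, 57M10.

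## 1. Introduction

Throughout, $\Gamma$ is a graph on the vertices $1,\dots,n$, without loops or multiple edges, and
$$X=\{z\in\mathbb C^n : z_i\ne z_j \text{ for each edge } ij \text{ of }\Gamma\}.$$
We set $P=\pi_1(X)$ and $H=H_1(X)$. When $\Gamma$ is the complete graph $K_n$, the space $X$ is the complement of the braid arrangement and $P$ is the pure braid group $P_n$. The group $H$ is free abelian on meridians $e_{ij}=e_{ji}$, one for each edge. We write its elements as $h=\sum h_{ij}e_{ij}$, and put $e_{ij}=0$ if $ij$ is not an edge.

A subgroup $L$ of finite index in $H$ determines an abelian cover $X_L$ of $X$. Its fundamental group $P_L$ is the inverse image of $L$ in $P$. The covers with $L=NH$, for a positive integer $N$, are called congruence covers.

A $k$-clique is a set of $k$ mutually adjacent vertices, and $\kappa_k$ is the number of $k$-cliques. Let $\mathcal C$ be the set of all 3-cliques and 4-cliques.

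Brendle and Margalit [1] showed that for $\Gamma=K_n$ the group $P_{2H}$ is the level 4 braid group $B_n[4]$, the kernel of the mod 4 reduction of the Burau representation at $t=-1$. Kordek and Margalit [7, Theorem 1.1] proved that its first Betti number is $\binom n2+3\binom n3+3\binom n4$. Their proof excludes odd torsion in the abelianization, and they left open whether there is 2-torsion. Congruence covers of other arrangements can have torsion [10]. Our first theorem shows that these do not.

**Theorem 7.1.** *For every $\Gamma$ and every $N\ge1$, the group $H_1(X_{NH})$ is free abelian of rank $\kappa_2+(N^2-1)(\kappa_3+\kappa_4)$. In particular, the abelianization of $B_n[4]$ is torsion-free for all $n$.*

By [7], $B_{2g+1}[4]$ is the product of $\mathbb Z$ and the level 4 hyperelliptic mapping class group of genus $g$, so that group also has torsion-free abelianization. For instance, the abelianization of the level 4 mapping class group in genus 2 is $\mathbb Z^{54}$.

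Now assign positive integers $a_{ij}$ with no common factor to the edges. The hypersurface $\prod(z_i-z_j)^{a_{ij}}=1$ is the Milnor fiber of the resulting multiarrangement. Its rational first homology was found by Măcinic and Papadima [8] when all $a_{ij}=1$. For general arrangements the first homology of a Milnor fiber may have torsion, both with multiplicities [2] and without [12]. Xie [11] gives a sufficient condition for cyclic covers of complexified real arrangements to have none. In degree one, our arrangements need no condition.

**Theorem 7.2.** *If $H/L$ is finite cyclic, then $H_1(X_L)$ is torsion-free. The first homology of the Milnor fiber is torsion-free for every $\Gamma$ and all multiplicities.*

The general case is described in terms of maps to $Y=\mathbb C-\{0,1\}$. For cliques with vertices $i<j<k$ and $i<j<k<l$, define
$$f_{ijk}=\frac{z_i-z_j}{z_i-z_k},\qquad f_{ijkl}=\frac{(z_i-z_j)(z_k-z_l)}{(z_i-z_k)(z_j-z_l)}.$$
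For $T\in\mathcal C$, let $H_T$ be a copy of $H_1(Y)=\mathbb Z^2$, with basis the meridians $u$ and $v$ of $0$ and $1$. Factoring $f_T$ and $1-f_T$ shows that the induced maps $f_T\colon H\to H_T$ are
$$\begin{aligned}
f_{ijk}(h)&=(h_{ij}-h_{ik})u+(h_{jk}-h_{ik})v,\\
f_{ijkl}(h)&=(h_{ij}+h_{kl}-h_{ik}-h_{jl})u+(h_{jk}+h_{il}-h_{ik}-h_{jl})v.
\end{aligned}$$
Set $L_T=f_T(L)$, let $d_T$ be its index in $H_T$, and put
$$b(L)=\kappa_2+\sum_{T\in\mathcal C}(d_T-1).$$

Let $W$ be the group of those $m\in\mathbb Z^{\mathcal C}$ such that
$$m_{ijkl}=m_{ijk}-m_{ijl}+m_{ikl}-m_{jkl}\tag{1.1}$$
for every 4-clique $i<j<k<l$. An element of $W$ is determined by its coordinates at the 3-cliques, and these are arbitrary. Let $W_L$ consist of the $m\in W$ with $d_T\mid m_T$ for all $T$. We define homomorphisms
$$\omega\colon{\textstyle\bigwedge^2}H\to W,\qquad \omega(g,h)_T=\det\bigl(f_T(g),f_T(h)\bigr),$$
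$$\mu\colon L\otimes W\to\bigoplus_{T}L_T,\qquad \mu(h\otimes m)_T=m_Tf_T(h).$$
(That $\omega$ satisfies (1.1) is the classical five-term relation for cross-ratios; see Lemma 3.3.) We then set
$$C(L)=\operatorname{Coker}\mu,\qquad D(L)=W_L/\omega({\textstyle\bigwedge^2}L).$$

These two groups account for the odd torsion. For the prime 2 we also need a quadratic correction. Let $q(h)$ be the element of $W$ with $q(h)_{ijk}=(h_{ij}-h_{ik})(h_{jk}-h_{ik})$ for each 3-clique $i<j<k$. Let $R(L)$ be the subgroup of $W\oplus\bigoplus_TH_T$ generated by $0\oplus2\operatorname{Im}\mu$ and the elements
$$r(g,h)=\Bigl(\omega(g,h),\ \mu\bigl((g+h)\otimes\omega(g,h)+g\otimes q(h)-h\otimes q(g)\bigr)\Bigr)$$
for $g,h\in L$. We shall see that it is enough to take $g$ and $h$ in a basis of $L$. Let $R_T$ be the projection of $R(L)$ to the $T$-coordinates $\mathbb Z\oplus H_T$. Finally, let $A(L)$ consist of all $(m,s)\in W\oplus\bigoplus_TH_T$ with $(m_T,s_T)\in R_T$ for every $T$.

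**Theorem 7.3.** *For every subgroup $L$ of finite index in $H$,*
$$H_1(X_L)\cong\mathbb Z^{b(L)}\oplus A(L)/R(L).$$
*The second summand is finite and maps onto $D(L)$. There is a homomorphism $A(L)/R(L)\to D(L)\oplus C(L)$ whose kernel and cokernel are annihilated by 2.*

Here are three covers with torsion. In the first two we use the fact that $d_T=1$ unless some non-trivial character of $H/L$ factors through $H_T$.

**Example 1.2.** Let $\Gamma=K_4$, and define $L$ by
$$h_{13}\equiv h_{24}\equiv h_{12}+h_{14}+h_{23}\pmod 2.$$
A character of order 2 that factors through some $H_T$ is non-trivial on exactly two adjacent edges or on exactly the edges of a 4-circuit. No character of $H/L$ is of this kind, so $W_L=W$. On $L$ we have $h_{12}+h_{13}\equiv h_{12}+h_{24}$ and $h_{12}+h_{23}\equiv h_{14}+h_{24}$, so the coordinates of $\omega$ at $123$ and $124$ agree modulo 2. Hence $m\mapsto m_{123}-m_{124}$ maps $D(L)$ onto $\mathbb Z_2$. Thus a group lying between $B_4[4]$ and $P_4$ has 2-torsion in its abelianization.

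**Example 1.3.** Let $\Gamma=K_{3k+3}$, and let $S_0,\dots,S_k$ be disjoint 3-cliques. Define $L$ by requiring the vectors $f_{S_0}(h),\dots,f_{S_k}(h)$ to be congruent modulo $N$. The edges on which a non-trivial character of $H/L$ is non-trivial involve at least six vertices, so again $W_L=W$. The differences $m_{S_i}-m_{S_0}$ map $D(L)$ onto $\mathbb Z_N^k$. It follows that every finite abelian group embeds in $H_1(X_L)$ for some $n$ and $L$.

**Example 1.4.** Let $\Gamma=K_4$, let $p$ be an odd prime, and put $h_0=e_{12}+e_{34}$. No $f_T(h_0)$ is divisible by $p$, so there are homomorphisms $\xi_T\colon H_T\to\mathbb Z_p$ with $\xi_Tf_T(h_0)=1$. Let $L$ consist of the $h$ for which the five values $\xi_Tf_T(h)$ agree. By (1.1), the map $\xi_{1234}-\xi_{123}+\xi_{124}-\xi_{134}+\xi_{234}$ on $\bigoplus L_T$ kills $\operatorname{Im}\mu$. It is onto because $h_0\in L$. So $C(L)$, and hence $H_1(X_L)$, has $p$-torsion.

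Our last theorem concerns local systems. The degree one characteristic varieties of $X$ over a field $\Bbbk$ are the sets of characters $\rho\colon H\to\Bbbk^*$ for which $\dim H_1(X;\Bbbk_\rho)$ is at least a given number. For the braid arrangement over $\mathbb C$, Cohen and Suciu [6] found the components containing the trivial character. Whether there are other components is recorded as an open problem in [7], where it is shown that characters of order 2 give nothing new.

**Theorem 7.4.** *Let $\Bbbk$ be any field and $\rho\colon H\to\Bbbk^*$ a non-trivial character. Then $H_1(X;\Bbbk_\rho)$ has dimension 1 if $\rho$ factors through some $H_T$, and is zero otherwise. In particular, every component of every degree one characteristic variety contains the trivial character.*

We use the following conventions. Homology has integer coefficients unless others are shown. A map and the homomorphisms it induces have the same name. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $G'$ is the commutator subgroup of $G$. We write $\Lambda=\mathbb Z[H]$ and $\Lambda_T=\mathbb Z[H_T]$. The element of a group ring corresponding to $h$ is $t^h$, and $t_{ij}=t^{e_{ij}}$. The augmentation is $\varepsilon$, and its kernel in $\Lambda_T$ is $I_T$. Each $\Lambda_T$ is a $\Lambda$-module by means of $f_T$. In a $\Lambda$-module, $a\doteq b$ means that $a=\pm t^hb$ for some $h$.

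## 2. Outline of the proof

Let $B=P'/P''$, which is a $\Lambda$-module under conjugation, and let $E$ be the image of $P_L'$ in $B$. There is an exact sequence
$$0\to B/E\to H_1(X_L)\to L\to0,\tag{2.1}$$
so the problem is to compute $B/E$.

Let $F=\pi_1(Y)$, a free group of rank 2. For a free basis $x,y$, the module $F'/F''$ is free of rank one over $\mathbb Z[F/F']$, with generator $[x,y]$. The $f_T$ therefore induce a homomorphism of $\Lambda$-modules
$$\Phi=(\Phi_T)\colon B\to\bigoplus_{T\in\mathcal C}\Lambda_T.$$
The 3-clique components of $\Phi$ form the comparison map to local Alexander invariants studied by Cohen and Suciu [5]. They had earlier computed the graded module associated with $B$ for the pure braid group [4]. Maps from arrangement groups to products of free groups are also studied in [3]. The graded module sees only a neighborhood of the trivial character, whereas we need $B$ itself. The main step is to prove that $\Phi$ is injective, and that its image is cut out by imposing (1.1) on the augmentations.

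This is done in §4, using the formulas of §3. In §5 we regard elements of $\Lambda_T$ as integer combinations of squares in the plane, and show that the torsion of $B/E$ is detected by areas and first moments. In §6 we prove that $C(L)$ and $D(L)$ vanish for cyclic and congruence covers. The theorems are deduced in §7.

## 3. Generators and forgetful maps

We use the convex picture of the pure braid group; see [9]. Place the $n$ base points in cyclic order on a circle, and let $A_{ij}=A_{ji}$ be the positive full twist of $i$ and $j$ about the chord joining them. For a set $S$ of three points, let $D_S$ be a thin disc neighborhood of their convex hull, and let $P_S$ be the group of pure braids supported in $D_S$. We need the following standard facts.

(a) The $A_{ij}$ generate $P_n$. The twist about a simple closed curve enclosing a set $V$ of points has homology class $\sum_{\{a,b\}\subset V}e_{ab}$.

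(b) If $S$ consists of $i<j<k$, then $P_S$ is generated by $A_{ij}$, $A_{jk}$ and $A_{ik}$. The product $A_{ij}A_{jk}A_{ik}$ is the twist about $\partial D_S$, and so is central in $P_S$. (We number the points in the direction around the circle that gives this order of factors.)

(c) Braids with disjoint supports commute.

(d) If $i<j<k<l$, then $A_{ik}$ commutes with a conjugate of $A_{jl}$ by an element of $P_{\{j,k,l\}}$. This conjugate is the twist about the arc from $j$ to $l$ passing outside $k$.

Inclusion of complements gives a surjection $P_n\to P$ that kills $A_{ij}$ whenever $ij$ is not an edge. We keep the same names for the images of braids in $P$.

**Lemma 3.1.** *Let $T\in\mathcal C$ have vertices $i<j<k$ or $i<j<k<l$. There is a free basis $x,y$ of $F$, with homology classes $u,v$, such that $f_T$ is given by*
$$A_{ij}\mapsto x,\qquad A_{jk}\mapsto y,\qquad A_{ik}\mapsto(xy)^{-1},$$
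*and, in the second case,*
$$A_{kl}\mapsto x,\qquad A_{il}\mapsto y,\qquad A_{jl}\mapsto(yx)^{-1}.$$
*All other $A_{ab}$ are sent to 1.*

**Proof.** The map $f_T$ factors through forgetting the points outside $T$, which gives the last statement.

We claim that $f_T(P_S)=F$ for each 3-clique $S\subset T$. Suppose first that $S=T$. The space of three distinct ordered points in $D_S$ is homotopy equivalent, by inclusion, to the corresponding space for $\mathbb C$. On the latter, $f_T$ is a bundle map to $Y$ with connected fiber. If $T$ has a fourth point, that point stays fixed outside $D_S$. A Möbius transformation sending it to $\infty$ turns the cross-ratio into a simple ratio, and the same argument applies.

Since $F$ has trivial center, $f_T$ kills the product in (b) for every $S\subset T$. So the images $x$ of $A_{ij}$ and $y$ of $A_{jk}$ generate $F$, and are therefore a free basis. The formula for $A_{ik}$ follows. By (c), the image of $A_{kl}$ commutes with $x$. It is thus a power of $x$, and its homology class shows that it is $x$. Likewise $A_{il}\mapsto y$. The formula for $A_{jl}$ now follows from (b) for $\{j,k,l\}$. ∎

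We use these bases to define $\Phi$. For a set $S=\{i,j,k\}$ of three vertices, let $U_S$ be the subgroup of $H$ generated by
$$e_{ij}+e_{jk}+e_{ik},\qquad e_{il}+e_{jl}+e_{kl}\ \ (l\notin S),\qquad e_{ll'}\ \ (l,l'\notin S).$$

**Lemma 3.2.**
1. *If $S\subset T\in\mathcal C$, then $f_T(U_S)=0$.*
2. *If $K$ is a 4-clique, the kernel of $f_K\colon H\to H_K$ is $\sum_{S\subset K}U_S$.*
3. *A non-trivial character of $H$ factors through at most one $H_T$.*

**Proof.** Part (1) is immediate from the formulas for $f_T$.

For (2), an edge not contained in $K$ is disjoint from some $S\subset K$, so its meridian lies in $U_S$. For any labelling $a,b,c,d$ of $K$, the sum $\sum U_S$ also contains
$$(e_{ad}+e_{bd}+e_{cd})-(e_{bc}+e_{bd}+e_{cd})=e_{ad}-e_{bc}.$$
So $H/\sum U_S$ is generated by three elements with sum zero. It maps onto $H_K\cong\mathbb Z^2$, and this map must be an isomorphism.

For (3), a non-trivial character of $H_T$ is non-trivial on at least two of $u$, $v$ and $-u-v$. Hence $T$ is the set of endpoints of the edges on which its pullback is non-trivial. ∎

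For a 3-clique $S$, let $w_S\in W$ have coordinate 1 at $S$ and 0 at the other 3-cliques. The $w_S$ form a basis of $W$. The coordinate of $w_S$ at $T$ is $\pm1$ if $S\subset T$, and 0 otherwise.

**Lemma 3.3.** *If $S$ is the 3-clique $i<j<k$, then*
$$\omega(e_{ij},e_{jk})=\omega(e_{jk},e_{ik})=\omega(e_{ik},e_{ij})=w_S.$$
*The form $\omega$ vanishes on two edges that lie in no common 3-clique. Thus $\omega$ maps $\bigwedge^2H$ onto $W$.*

**Proof.** For $T\supset S$, the images of $e_{ij},e_{jk},e_{ik}$ are a permutation of $u,v,-u-v$. All three determinants equal the sign of this permutation. The sign is $+1$ for $T=S$, and for the four faces of a 4-clique the signs are those in (1.1). For other $T$, at least two of the three images vanish.

If two edges lie in a common member of $\mathcal C$ but in no common 3-clique, they are opposite edges of a 4-clique, and have the same image. ∎

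## 4. The module $P'/P''$

For any three vertices $i<j<k$, forming a set $S$, let $\beta_S\in B$ be the class of $[A_{ij},A_{jk}]$. We write $\beta_{abc}$ for $\beta_{\{a,b,c\}}$.

**Lemma 4.1.**
1. *The $\beta_S$ generate $B$ over $\Lambda$, and $\beta_S=0$ unless $S$ is a clique.*
2. *If $h\in U_S$, then $t^h\beta_S=\beta_S$.*
3. *If the chords $ab$ and $cd$ are disjoint, then $(t_{cd}-1)\beta_{abc}\doteq(t_{ab}-1)\beta_{acd}$.*

**Proof.** (1) Factor $P$ by the normal closure of the commutators $[A_{ij},A_{jk}]$. By (b), the image of each $P_S$ is abelian. Then (c) and (d) show that all the generators commute. So these commutators normally generate $P'$. If $S$ is not a clique, the image of $P_S$ in $P$ is generated by two elements with central product, and is abelian.

(2) Each of the sets $S$, $S\cup\{l\}$ and $\{l,l'\}$, where $l,l'\notin S$, is enclosed by a simple closed curve disjoint from $D_S$. The twists about these curves commute with $P_S$. By (a), their homology classes generate $U_S$.

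(3) If $\gamma_1\gamma_2\gamma_3$ is central in a group, then $[\gamma_2,\gamma_3]=\gamma_1^{-1}\gamma_2^{-1}\gamma_1\gamma_2$ is conjugate to $[\gamma_1,\gamma_2]$. So (b) gives $[A_{ab},A_{ac}]\doteq\beta_{abc}$, whatever the order of $a,b,c$.

For any $\gamma_1,\gamma_2,\gamma_3\in P$ with images $t_1,t_2,t_3$ in $\Lambda$, the Jacobi identity for metabelian groups states that
$$(t_1-1)[\gamma_2,\gamma_3]+(t_2-1)[\gamma_3,\gamma_1]+(t_3-1)[\gamma_1,\gamma_2]=0$$
in $B$. Apply it to $A_{ab}$, $A_{ac}$ and $A_{cd}$. The middle term vanishes by (c). ∎

A Jacobi identity is also used in the rational computation of [7].

**Proposition 4.2.** *The map $\Phi$ is injective, and its image consists of all $(\lambda_T)$ with $(\varepsilon(\lambda_T))\in W$.*

**Proof.** By Lemma 3.1, $\Phi_T(\beta_S)=0$ unless $S\subset T$. Also $\Phi_T(\beta_S)=1$ when $S$ consists of the three smallest vertices of $T$.

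Let $K$ be any set of four vertices $i<j<k<l$. Let $B_K$ be the submodule of $B$ generated by the elements $(t_{ad}-1)\beta_{K-\{d\}}$, for distinct $a,d\in K$. Put
$$\xi=(t_{kl}-1)\beta_{ijk},\qquad\eta=(t_{il}-1)\beta_{ijk}.$$
Applying Lemma 4.1(3) to the two pairs of opposite sides of the quadrilateral $K$ gives
$$\begin{aligned}
\xi&\doteq(t_{ij}-1)\beta_{ikl}\doteq(t_{kl}-1)\beta_{ijl}\doteq(t_{ij}-1)\beta_{jkl},\\
\eta&\doteq(t_{jk}-1)\beta_{ijl}\doteq(t_{il}-1)\beta_{jkl}\doteq(t_{jk}-1)\beta_{ikl}.
\end{aligned}$$
These are the eight generators of $B_K$ for which $ad$ is a side. The four for which $ad$ is a diagonal are redundant, because the product of the three $t_{ad}$ at $d$ fixes $\beta_{K-\{d\}}$. Thus $\xi$ and $\eta$ generate $B_K$, and $B_K\subset\Lambda\beta_S$ for each of the four triples $S\subset K$.

If $K$ is not a clique, one of these $\beta_S$ is zero, so $B_K=0$.

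Suppose that $K$ is a clique. By Lemmas 4.1(2) and 3.2(2), the kernel of $f_K$ acts trivially on $B_K$, which is therefore a $\Lambda_K$-module. Its generators satisfy $(t^v-1)\xi=(t^u-1)\eta$. This is the single defining relation between the generators $t^u-1$ and $t^v-1$ of $I_K$. So there is a surjection $I_K\to B_K$ taking those generators to $\xi$ and $\eta$. Its composite with $\Phi_K$ is the inclusion of $I_K$ in $\Lambda_K$. Its composite with any other $\Phi_T$ is zero, since such a $T$ either fails to contain $\{i,j,k\}$ or fails to contain $l$. It follows that $\Phi$ maps $B^\circ=\sum_KB_K$ isomorphically onto $\bigoplus_KI_K$, the sum being over 4-cliques.

In $B/B^\circ$, the element $\beta_S$ is fixed by $U_S$ and by all $t_{al}$ with $a\in S$ and $l\notin S$. For a 3-clique $S$, it is therefore fixed by the kernel of $f_S$. We obtain a surjection $\bigoplus_S\Lambda_S\to B/B^\circ$. The 3-clique components of $\Phi$ vanish on $B^\circ$ and give a left inverse to this surjection. So they induce an isomorphism $B/B^\circ\cong\bigoplus_S\Lambda_S$, and $\Phi$ is injective.

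The augmentation of a commutator in $F$ is the determinant of the homology classes of its entries. By Lemma 3.3, the augmentations of any element of $\Phi(B)$ therefore lie in $W$. Conversely, suppose that $(\varepsilon(\lambda_T))\in W$. After subtracting an element of $\Phi(B)$, we may assume that $\lambda_S=0$ for all 3-cliques. Then (1.1) gives $\lambda_K\in I_K$ for all 4-cliques, so $(\lambda_T)\in\Phi(B^\circ)$. ∎

From now on we identify $B$ with its image. In particular, $B$ contains each $I_T$.

## 5. Areas and moments of commutators

An element $\gamma$ of $F$, written as a word in $x$ and $y$, traces a lattice path in $\mathbb R^2$ from 0 to its homology class $\bar\gamma$. Close this path by a straight segment, and let $\nu_\gamma$ be the winding number function of the resulting loop. Set $Q(\gamma)=2\int\nu_\gamma$. Then $Q(x)=Q(y)=0$, and considering the triangle with vertices $0$, $\bar\gamma$ and $\bar\gamma+\bar\delta$ gives
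$$Q(\gamma\delta)=Q(\gamma)+Q(\delta)+\det(\bar\gamma,\bar\delta).\tag{5.1}$$

If $\gamma\in F'$ represents $\lambda=\sum\lambda_st^s\in\Lambda_T$, then $\nu_\gamma$ takes the value $\lambda_s$ on the unit square with lower left corner $s$. Its integral is $\varepsilon(\lambda)$, and twice its first moment is
$$M(\lambda)=\sum\lambda_s(2s+u+v)\in H_T.$$
Directly from this formula,
$$M\bigl((t^s-1)\lambda\bigr)=2\varepsilon(\lambda)s.\tag{5.2}$$

**Lemma 5.3.** *For $\gamma,\delta\in F$,*
$$M([\gamma,\delta])=\det(\bar\gamma,\bar\delta)(\bar\gamma+\bar\delta)+Q(\delta)\bar\gamma-Q(\gamma)\bar\delta.$$

**Proof.** The winding number function of $[\gamma,\delta]$ is the signed characteristic function of the parallelogram spanned by $\bar\gamma$ and $\bar\delta$, plus
$$\bigl(\nu_\delta(\,\cdot-\bar\gamma)-\nu_\delta\bigr)-\bigl(\nu_\gamma(\,\cdot-\bar\delta)-\nu_\gamma\bigr).$$
The parallelogram has center $(\bar\gamma+\bar\delta)/2$. Translating a function by a vector changes its first moment by that vector times its integral. ∎

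For $\gamma\in P$, let $Q(\gamma)\in\mathbb Z^{\mathcal C}$ have coordinates $Q(f_T(\gamma))$.

**Lemma 5.4.** *If $\gamma\in P$ has homology class $h$, then $Q(\gamma)\in q(h)+2W$.*

**Proof.** We first show that $Q(\gamma)\in W$. By (5.1) and Lemma 3.3, it suffices to do so for the generators. We have $Q((xy)^{-1})=-1$ and $Q((yx)^{-1})=1$. For a 4-clique $i<j<k<l$, Lemma 3.1 shows that only three generators have a non-zero coordinate appearing in (1.1). Their coordinates are
$$\begin{array}{c|ccccc}
&ijkl&ijk&ijl&ikl&jkl\\ \hline
A_{ik}&-1&-1&0&0&0\\
A_{jl}&1&0&0&0&-1\\
A_{il}&0&0&-1&-1&0
\end{array}$$
and each row satisfies (1.1).

By (5.1) and induction on word length, an element of $F$ with class $au+bv$ has $Q\equiv ab\pmod2$. So $Q(\gamma)$ and $q(h)$ agree modulo 2 at every 3-clique. Since both lie in $W$, they differ by an element of $2W$. ∎

Now fix $L$ of finite index in $H$. Let $J\subset\Lambda$ be the ideal generated by the $t^h-1$ with $h\in L$, and let $J_T$ be its image in $\Lambda_T$. The submodule $JB$ is the image of $[P_L,P']$, so $JB\subset E$. Modulo $JB$, the commutator of two elements of $P_L$ is an alternating bilinear function of their classes in $L$. Hence $E/JB$ is generated as an abelian group by commutators of lifts of a basis of $L$. Let $E_T=\Phi_T(E)$.

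**Lemma 5.5.**
1. *The group $\Lambda_T/E_T$ is free abelian of rank $d_T-1$.*
2. *We have $\varepsilon(E_T)=d_T\mathbb Z$ and $E_T\cap I_T=J_T$.*
3. *The map $M$ takes $J_T$ onto $2L_T$ with kernel $J_TI_T$.*

**Proof.** Since $f_T\colon P\to F$ is onto, $f_T(P_L)$ is the full inverse image of $L_T$ in $F$. It has index $d_T$, so it is free of rank $d_T+1$. Its commutator subgroup has image $E_T$ in $\Lambda_T$. The analogue of (2.1) for this group gives (1).

The group $E_T/J_T$ is generated by the commutator of lifts of a basis of $L_T$. That commutator has augmentation $\pm d_T$, which gives (2).

Modulo $J_TI_T$, the map $s\mapsto t^s-1$ on $L_T$ is additive, and $\lambda(t^s-1)\equiv\varepsilon(\lambda)(t^s-1)$. So every element of $J_T$ is congruent to a single $t^s-1$ with $s\in L_T$. By (5.2), $M$ kills $J_TI_T$ and takes $t^s-1$ to $2s$. This gives (3). ∎

**Lemma 5.6.** *There is an exact sequence*
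$$0\to A(L)/R(L)\to H_1(X_L)\to\mathbb Z^{b(L)}\to0.$$

**Proof.** Put $\bar E=B\cap\bigoplus_TE_T$. Then $B/\bar E$ embeds in $\bigoplus_T\Lambda_T/E_T$. The cokernel is finite, since $B$ contains each $I_T$ and $\varepsilon(E_T)\neq0$. By Lemma 5.5(1) and (2.1), the quotient of $H_1(X_L)$ by $\bar E/E$ is free abelian of rank $b(L)$. We must identify $\bar E/E$.

Define $\psi\colon B\to W\oplus\bigoplus_TH_T$ by applying $\varepsilon$ and $M$ in each coordinate. By (5.2), $\psi(JB)=0\oplus2\operatorname{Im}\mu$. If $\gamma,\delta\in P_L$ have classes $g,h$, then Lemma 5.3 gives
$$\psi([\gamma,\delta])=\Bigl(\omega(g,h),\ \mu\bigl((g+h)\otimes\omega(g,h)+g\otimes Q(\delta)-h\otimes Q(\gamma)\bigr)\Bigr).$$
By Lemma 5.4, this is congruent to $r(g,h)$ modulo $\psi(JB)$. Thus $\psi(E)=R(L)$, and it is enough to use $g$ and $h$ from a basis of $L$.

Consequently $R_T=(\varepsilon,M)(E_T)$, and Proposition 4.2 gives $\psi(\bar E)=A(L)$. By Lemma 5.5, the kernel of $\psi$ on $\bar E$ is $\bigoplus_TJ_TI_T$. Since $I_T\subset B$, this kernel is contained in $JB$, and hence in $E$. So $\psi$ induces an isomorphism $\bar E/E\cong A(L)/R(L)$. ∎

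**Lemma 5.7.** *There is an exact sequence*
$$C(L)\to A(L)/R(L)\to D(L)\to0.$$
*There is also a homomorphism $A(L)/R(L)\to D(L)\oplus C(L)$ whose kernel and cokernel are annihilated by 2.*

**Proof.** By Lemma 5.5, projection to $W$ maps $A(L)$ onto $W_L$ with kernel $\bigoplus_T2L_T$. It maps $R(L)$ onto $\omega(\bigwedge^2L)$ with kernel containing $2\operatorname{Im}\mu$. This gives the exact sequence, the first map being induced by $s\mapsto(0,2s)$.

Now put $A^+=W_L\oplus\bigoplus_TL_T$ and $R^+=\omega(\bigwedge^2L)\oplus\operatorname{Im}\mu$. The definitions give $R(L)\subset R^+$ and $A(L)\subset A^+$. For $(m,s)\in A^+$ there is some $(m,s')\in A(L)$, and
$$2(m,s)=2(m,s')+\bigl(0,2(s-s')\bigr)\in A(L).$$
So $2A^+\subset A(L)$, and in the same way $2R^+\subset R(L)$. The induced map $A(L)/R(L)\to A^+/R^+$ is the required homomorphism. ∎

## 6. The groups $C(L)$ and $D(L)$

For a prime $p$, the localizations of $C(L)$ and $D(L)$ at $p$ depend only on $L\otimes\mathbb Z_{(p)}$. This does not change if we enlarge $L$ to the inverse image of the prime-to-$p$ part of $H/L$. So in proving that these groups vanish when $H/L$ is cyclic, we may assume that its order is a power of $p$.

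**Lemma 6.1.** *If $H/L$ is finite cyclic, then $C(L)=0$.*

**Proof.** Let $\chi\colon H\to H/L$ be the projection, where $H/L$ is a cyclic $p$-group. Fix a 4-clique $K$. The subgroups of $H/L$ form a chain, so by Lemma 3.2(2) there is a 3-clique $S\subset K$ with $\chi(U_S)=\chi(\operatorname{Ker}f_K)$. Let $l$ be the remaining vertex of $K$.

Let $g\in L$. The images of the $e_{al}$ with $a\in S$ generate $H_K$, so some combination $h$ of these three meridians has $f_K(h)=f_K(g)$. Then $\chi(h)=\chi(h-g)\in\chi(U_S)$. Hence $h+h'\in L$ for some $h'\in U_S$.

For $T\supset S$, the element $f_T(h+h')$ equals $f_K(g)$ if $T=K$, and is zero otherwise. So $\mu((h+h')\otimes w_S)$ has $K$-coordinate $\pm f_K(g)$ and all other coordinates zero. Thus $\operatorname{Im}\mu$ contains the summand $L_K$ for every 4-clique $K$.

Modulo these summands, $\mu(g\otimes w_S)$ is the element $f_S(g)$ of $L_S$, for any 3-clique $S$. Therefore $\mu$ is onto. ∎

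The next lemma is a version over $\mathbb Z_{p^\nu}$ of the description of the resonance variety of the braid arrangement in [6].

**Lemma 6.2.** *Let $\theta\colon W\to\mathbb Z_{p^\nu}$ be onto, where $\nu\ge1$. Suppose that the alternating form $\Theta=\theta\omega$ on $H$ is the wedge product of two linear forms. Then $\theta$ is a unit multiple of $m\mapsto m_T$ for some $T\in\mathcal C$.*

**Proof.** For distinct vertices put $[abc]=\Theta(e_{ab},e_{bc})$. By Lemma 3.3 this is alternating in $a,b,c$ and vanishes unless they form a clique. It equals $\theta(w_S)$ when they are the vertices of a clique $S$ in increasing order. Also, $\Theta$ vanishes on disjoint edges.

Some $[abc]$ is a unit, and after rescaling we may assume that $[abc]=1$. The Plücker relation for $\Theta$ then reads
$$\Theta(g,h)=\Theta(e_{ab},g)\Theta(e_{bc},h)-\Theta(e_{ab},h)\Theta(e_{bc},g).$$
Let $l$ and $l'$ denote distinct vertices outside $\{a,b,c\}$. Taking $g=e_{ll'}$ shows that every bracket containing both $l$ and $l'$ vanishes. Taking $(g,h)$ to be $(e_{al},e_{cl})$ and then $(e_{al},e_{bl})$ gives
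$$[cal]=-[abl][bcl],\qquad[abl]=-[abl][bcl].$$
By cyclic symmetry in $a,b,c$, the brackets $[abl]$, $[bcl]$ and $[cal]$ have a common value $\alpha_l$, and $\alpha_l(1+\alpha_l)=0$. Since $\mathbb Z_{p^\nu}$ is a local ring, $\alpha_l$ is $0$ or $-1$. Finally, $(g,h)=(e_{al},e_{cl'})$ gives $\alpha_l\alpha_{l'}=0$, so at most one $\alpha_l$ is non-zero.

If all the $\alpha_l$ vanish, then $\theta(m)=\pm m_T$ for $T=\{a,b,c\}$. If $\alpha_l=-1$, then $T=\{a,b,c,l\}$ is a clique, and (1.1) gives $\theta(m)=\pm m_T$. ∎

**Lemma 6.3.** *If $H/L$ is finite cyclic, then $D(L)=0$.*

**Proof.** We may assume that $H$ has a basis $h_1,\dots,h_r$ for which $p^ah_1,h_2,\dots,h_r$ is a basis of $L$. It suffices to show that every non-zero homomorphism $\theta\colon W\to\mathbb Q/\mathbb Z$ vanishing on $\omega(\bigwedge^2L)$ also vanishes on $W_L$.

Since $\omega$ is onto and $p^a\bigwedge^2H\subset\bigwedge^2L$, the image of $\theta$ is cyclic of some order $p^\nu$. Identify it with $\mathbb Z_{p^\nu}$. The form $\theta\omega$ vanishes on $(h_i,h_j)$ for $i,j\ge2$, so it is the wedge product of the first coordinate with another linear form.

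By Lemma 6.2, $\theta$ is a unit multiple of some coordinate $m_T$. That coordinate maps $\omega(\bigwedge^2L)$ onto $d_T\mathbb Z$. Hence $p^\nu\mid d_T$, and $\theta$ vanishes on $W_L$. ∎

**Lemma 6.4.** *We have $C(NH)=D(NH)=0$ for all $N\geq 1$. The groups $C(L)$ and $D(L)$ are finite for every $L$ of finite index.*

**Proof.** For $L=NH$ we have $L_T=NH_T$ and $d_T=N^2$. Multiplication by $N$ identifies $C(H)$ with $C(NH)$, and $C(H)=0$ by Lemma 6.1. Also $W_L=N^2W=\omega(\bigwedge^2L)$ by Lemma 3.3.

A general $L$ contains some $NH$. Then $\operatorname{Im}\mu$ contains $\bigoplus_TNH_T$ and $\omega(\bigwedge^2L)$ contains $N^2W$, so both quotients are finite. ∎

## 7. Proofs of theorems

**Theorem 7.1.** *For every $\Gamma$ and every $N\ge1$, the group $H_1(X_{NH})$ is free abelian of rank $\kappa_2+(N^2-1)(\kappa_3+\kappa_4)$. In particular, the abelianization of $B_n[4]$ is torsion-free for all $n$.*

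**Proof.** For $L=NH$, Lemmas 5.7 and 6.4 give $A(L)=R(L)$. By Lemma 5.6, $H_1(X_L)$ is free abelian of rank $b(L)$, and each $d_T$ is $N^2$. The last statement is the case $\Gamma=K_n$, $N=2$, by [1]. ∎

**Theorem 7.2.** *If $H/L$ is finite cyclic, then $H_1(X_L)$ is torsion-free. The first homology of the Milnor fiber is torsion-free for every $\Gamma$ and all multiplicities.*

**Proof.** The first statement follows from Lemmas 5.6, 5.7, 6.1 and 6.3.

For the second, let $\phi=\prod(z_i-z_j)^{a_{ij}}$, of degree $N$. The space $\{(z,w)\in X\times\mathbb C^*:w^N=\phi(z)\}$ is a connected cyclic cover of $X$. The map $(z,w)\mapsto(z/w,w)$ identifies it with $\phi^{-1}(1)\times\mathbb C^*$. So $H_1(\phi^{-1}(1))$ is a summand of a torsion-free group. ∎

**Theorem 7.3.** *For every subgroup $L$ of finite index in $H$,*
$$H_1(X_L)\cong\mathbb Z^{b(L)}\oplus A(L)/R(L).$$
*The second summand is finite and maps onto $D(L)$. There is a homomorphism $A(L)/R(L)\to D(L)\oplus C(L)$ whose kernel and cokernel are annihilated by 2.*

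**Proof.** The sequence of Lemma 5.6 splits because its last term is free. The remaining statements follow from Lemmas 5.7 and 6.4. ∎

**Theorem 7.4.** *Let $\Bbbk$ be any field and $\rho\colon H\to\Bbbk^*$ a non-trivial character. Then $H_1(X;\Bbbk_\rho)$ has dimension 1 if $\rho$ factors through some $H_T$, and is zero otherwise. In particular, every component of every degree one characteristic variety contains the trivial character.*

**Proof.** Since $H$ is abelian and $\rho$ is non-trivial, $H_i(H;\Bbbk_\rho)=0$ for all $i$. The Hochschild–Serre spectral sequence for $P'\subset P$ therefore gives
$$H_1(X;\Bbbk_\rho)\cong H_0(H;B\otimes\Bbbk_\rho).$$
By Proposition 4.2, the quotient of $\bigoplus_T\Lambda_T$ by $B$ is $\mathbb Z^{\mathcal C}/W\cong\mathbb Z^{\kappa_4}$, with trivial action. After tensoring with $\Bbbk_\rho$, this quotient has no homology. Hence
$$H_1(X;\Bbbk_\rho)\cong\bigoplus_TH_0(H;\Lambda_T\otimes\Bbbk_\rho)\cong\bigoplus_TH_0(\operatorname{Ker}f_T;\Bbbk_\rho),$$
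where the kernels are taken in $H$. The summand for $T$ is $\Bbbk$ if $\rho$ factors through $H_T$, and zero otherwise. By Lemma 3.2(3), at most one summand is non-zero.

Away from the trivial character, the first characteristic variety is thus the union of the subtori $\operatorname{Hom}(H_T,\Bbbk^*)$, and the deeper ones are empty. ∎
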